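\documentclass[a4paper]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfg}{\mathsf g}
\newcommand{\sfe}{\mathsf e}
\newcommand{\dd}{\,\mathsf d}
\newcommand{\dG}{\mathsf d\Gamma}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\Pc}{\mathsf P\!_*}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\chr}{\mathbf 1}
\DeclareMathOperator{\spec}{spec}

\title[The Cherenkov Transition of an Impurity in a BEC]{The Cherenkov Transition of an Impurity\\ in a Bose--Einstein Condensate}
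\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the critical momentum of the Bogoliubov--Fr\"ohlich polaron is finite for every coupling constant $\sfg$. Its excess over the critical momentum of the bare impurity is bounded above and below by positive multiples of $\sfg^2$. Beyond it there is no ground state, and the energy grows linearly with slope equal to the speed of sound. At weak coupling, we show that a ground state exists if and only if the total momentum does not exceed the critical one, which we compute to leading order. The results hold without infrared or ultraviolet cutoffs.
\end{abstract}

\maketitle

\section{Introduction}

A slow impurity moves through a Bose--Einstein condensate without friction. Together with the phonons that dress it, it behaves as a stable quasi-particle, the Bose polaron. A fast impurity should instead lose momentum by emitting sound waves. The change between these regimes is called the Cherenkov transition. In spectral terms, the Hamiltonian at fixed total momentum should have a ground state below some critical momentum and none above it. Numerical evidence for this picture was given in \cite{See1,See2}.

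For the Bogoliubov--Fr\"ohlich model, Hinrichs and Lampart \cite{HL} proved that a ground state exists whenever the total momentum is smaller than the bare mass times the speed of sound. They asked whether the critical momentum is finite and whether the transition is unique. They also noted that the numerics suggest a divergence of the critical momentum at strong coupling. In this article we prove finiteness and determine the order of growth for all couplings, and we prove uniqueness for weak coupling.

Related questions have been answered for other dispersion relations. For the Fr\"ohlich polaron, whose phonons are massive, Schmidt \cite{Sch} recently proved that there is no ground state at large momentum, without a quantitative bound on the threshold. His proof builds on properties of the energy-momentum relation found by Polzer \cite{Pol1}. The extensions of these properties in \cite{DS,Pol2} assume that the squared form factor is a completely monotone function of $|k|^2$, which fails in our case. The instability of embedded mass shells at weak coupling was studied in \cite{DFP,DuSh}, and the energy at strong coupling for regular form factors in \cite{MS}.

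\subsection{The Bogoliubov--Fr\"ohlich Hamiltonian}

We follow the conventions of \cite{HL}. The impurity has mass one, and the phonon dispersion and form factor are
\[
 \omega(k)=\sqrt{\sfc^2|k|^2+\xi^2|k|^4},\qquad v_\Lambda(k)=\sfg\,\chr_{|k|<\Lambda}\sqrt{|k|^2/\omega(k)},\qquad v=v_\infty .
\]
Here $\sfc>0$ is the speed of sound, $1/(2\xi)>0$ the boson mass and $\sfg>0$ the coupling constant. On the bosonic Fock space $\cF$ over $L^2(\R^3)$, with vacuum $\Omega$, let $\dG(f)=\int f(k)a_k^*a_k\dd k$, $\ph(f)=a(f)+a^*(f)$, $N=\dG(1)$ and $\Pf=\dG(k)$. For $P\in\R^3$ and $\Lambda<\infty$, the operator
\begin{equation}\label{eq:H}
 H_\Lambda(P)=\tfrac12(P-\Pf)^2+\dG(\omega)+\ph(v_\Lambda)
\end{equation}
is selfadjoint on $\cD(\Pf^2)\cap\cD(\dG(\omega))$, and $E_\Lambda(P)=\inf\spec H_\Lambda(P)$ is finite. The cutoff was removed by Lampart \cite{Lam}. We use only the following consequence of his construction.

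\begin{prop}[{\cite{Lam}, \cite[Proposition 1.1, Lemma 3.2]{HL}}]\label{prop:ren}
There are real numbers $\Sigma_\Lambda$, independent of $P$, and selfadjoint lower-semibounded operators $H(P)$ such that, as $\Lambda\to\infty$, $H_\Lambda(P)-\Sigma_\Lambda\to H(P)$ in the norm resolvent sense and $E_\Lambda(P)-\Sigma_\Lambda\to E(P):=\inf\spec H(P)$.
\end{prop}

Up to unitary equivalence, these operators depend only on $|P|$. For $p\in\R$ we write $H(p)$, $E(p)$, etc., for the objects at momentum $p\sfe_1$, where $\sfe_1,\sfe_2,\sfe_3$ is the standard basis.

\subsection{Critical Momentum}

A ground state of $H(P)$ is an eigenvector with eigenvalue $E(P)$. The critical momentum is
\[
 \Pc=\sup\{|P| : H(P)\text{ has a ground state}\}.
\]
The main theorem of \cite{HL} is the inequality $\Pc\ge\sfc$. Our first result holds at arbitrary coupling.

\begin{thm}\label{thm:main}
There is a constant $C$, depending only on $\xi$, such that for all $\sfg,\sfc>0$
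\[
 \sfc+C^{-1}\sfg^2\le\Pc\le\sfc+C\sfg^2 .
\]
Moreover, $H(P)$ has a ground state for all $|P|\le\sfc+C^{-1}\min\{\sfg^2,\sfc\}$, and
\[
 E(P)=E(\Pc)+\sfc\,(|P|-\Pc)\qquad\text{for all }|P|\ge\Pc .
\]
\end{thm}
\begin{proof}
Combine Theorems \ref{thm:absence} and \ref{thm:existence} with the scaling described in Section \ref{sec:prop}.
\end{proof}

For weak coupling we determine the set of momenta with a ground state.

\begin{thm}\label{thm:weak}
There is $\eps_0>0$, depending only on $\xi$, such that the following holds for $0<\sfg^2\le\eps_0\sfc$.
\begin{enumerate}[\upshape(i)]
\item $H(P)$ has a ground state if and only if $|P|\le\Pc$.
\item For $\Pc/2\le p<\Pc$, the one-sided derivatives of $E$ satisfy $\frac13(\Pc-p)\le\sfc-\partial_\pm E(p)\le\Pc-p$.
\item As $\sfg^2/\sfc\to0$, we have $\Pc=\sfc+(\gamma+o(1))\sfg^2$, where, with $\omega_1(k)=\sqrt{|k|^2+\xi^2|k|^4}$,
\[
 \gamma=\int_{\R^3}\frac{2k_1^2|k|^2\,\big(\omega_1(k)+\frac12|k|^2\big)}{\omega_1(k)\big((\omega_1(k)+\frac12|k|^2)^2-k_1^2\big)^2}\dd k\in(0,\infty).
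\]
\end{enumerate}
\end{thm}

\begin{rem}
Part (i) is the unique transition asked for in \cite[Remark 1.3]{HL}, with one modification: the ground state still exists at $|P|=\Pc$. By (ii), the difference quotients of $E'$ at $\Pc$ lie in $[\frac13,1]$ on the left, while they vanish on the right. In this sense the second derivative of $E$ jumps, as the numerics indicate.
\end{rem}

\begin{rem}
We do not prove uniqueness of the transition for $\sfg^2>\eps_0\sfc$. In that range, Theorem \ref{thm:main} leaves open whether some momenta below $\Pc$ have no ground state. We also do not prove that $\Pc$ is monotone in $\sfg$.
\end{rem}

The upper bound on $\Pc$ comes from a momentum balance. In a ground state the impurity moves at most at the speed of sound, so the rest of the momentum must be carried by phonons. The pull-through formula bounds the momentum of the soft phonons, but this bound diverges logarithmically in the ultraviolet. We control the hard phonons by a diamagnetic inequality (Proposition \ref{prop:dia}), which captures the cancellation between $k$ and $-k$ without reference to the counterterms. It extends the inequality $E(P)\ge E(0)$ of Gross \cite{Gro} and is proved with Feynman's path integral \cite{Fey}. Working in a frame that moves with the polaron, and expecting a linear asymptote of $E$, are old ideas from the physics of the piezoelectric polaron, see \cite{WGT}.

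For the lower bound, we adapt the compactness argument of \cite{GLL,HHS,HL} to show that a ground state exists whenever the group velocity is subsonic, and we then use two trial states. Theorem \ref{thm:weak} is proved by lowering an infrared cutoff step by step, an idea taken from Pizzo's iterated perturbation theory \cite{Piz}, together with the vacuum overlap argument of \cite{BFS}. In our setting the velocity equals the speed of sound, so the gap at cutoff $\sigma$ is only of order $\sigma^2$. We therefore compare energies, rather than eigenvectors, at consecutive scales.

Section \ref{sec:prop} contains the energy estimates. Sections \ref{sec:absence} and \ref{sec:existence} prove the two halves of Theorem \ref{thm:main}, and Section \ref{sec:weak} proves Theorem \ref{thm:weak}.

\section{Regularization and Properties of the Ground State Energy}\label{sec:prop}

The dilation $k\mapsto\sfc k$ shows that $H_\Lambda(P)$ is unitarily equivalent to $\sfc^2$ times the operator $H_{\Lambda/\sfc}(P/\sfc)$ with speed of sound $1$, coupling constant $\sfg/\sqrt\sfc$ and the same $\xi$. Hence \emph{we assume $\sfc=1$ from now on}. The letter $C$ denotes positive constants that depend only on $\xi$ and may change from line to line. We always take $\Lambda\ge1$, and operator inequalities are meant in the form sense.

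For $\sigma\ge0$, let $\cF_\sigma\subset\cF$ be the Fock space over $L^2(\{|k|\ge\sigma\})$, so that $\cF\cong\cF_\sigma\otimes\cF_{<\sigma}$. For $\Lambda<\infty$, let $H^\sigma_\Lambda(P)$ be given by \eqref{eq:H} on $\cF_\sigma$, and let $E_\Lambda^\sigma(P)$ be the infimum of its spectrum. Its quadratic form is the restriction of that of $H_\Lambda(P)=H^0_\Lambda(P)$. Objects with an upper index always have a finite $\Lambda$, which we often omit.

We first recall some standard facts, cf.\ \cite{Fro,HL}.

\begin{lem}\label{lem:basic}
The function $E^\sigma(P)-\frac12P^2$ is radial and concave, hence non-increasing in $|P|$. Further, $E^\sigma(P)\downarrow E^0(P)$ as $\sigma\downarrow0$, and $|E^0(P+\ell)-E^0(P)|\le|\ell|$ for all $P,\ell\in\R^3$.
\end{lem}
\begin{proof}
The function is an infimum of affine functions of $P$. The convergence holds because the finite-particle vectors with compact support away from $k=0$ form a core. For the last claim, take a unit vector $\psi\in\cD(H^\sigma(P))$, an integer $n>|\ell|/\sigma$, and a normalized function $\chi$ supported in a small ball around $\ell/n$. As the ball shrinks, the expectation of $H^0(P+\ell)$ in $\psi\otimes\chi^{\otimes n}$ tends to $\langle\psi,H^\sigma(P)\psi\rangle+n\omega(\ell/n)$. Let $n\to\infty$, minimize over $\psi$, and let $\sigma\downarrow0$.
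\end{proof}

The next inequality is our main tool for the ultraviolet problem.

\begin{prop}\label{prop:dia}
Let $\sigma\ge0$, and let $w$ be a real, odd, measurable function with $|w|<\omega$ a.e.\ on $\{|k|\ge\sigma\}$. Then, for all $P\in\R^3$ and $\Lambda<\infty$,
\[
 H^\sigma(P)-\dG(w)\ge E^\sigma(0)-I(w),\qquad I(w):=\int_{|k|\ge\sigma}\frac{v^2w^2}{\omega(\omega^2-w^2)}\dd k .
\]
\end{prop}
\begin{proof}
We may assume $|w|\le\theta\omega$ with $\theta<1$, since the general case follows by applying the result to $\theta w$ and letting $\theta\uparrow1$. Put $\tilde\omega=\omega-w$ and $L=\dG(\tilde\omega)+\ph(v_\Lambda)$. Let $B$ be a Brownian motion in $\R^3$, let $T=n\tau$, and set $x_t=B_{j\tau}$ for $j\tau\le t<(j+1)\tau$. From $e^{-\tau(P-\Pf)^2/2}=\mathbb E[e^{i(P-\Pf)\cdot B_\tau}]$ we get
\begin{equation}\label{eq:trotter}
 \big(e^{-\tau(P-\Pf)^2/2}e^{-\tau L}\big)^n=\mathbb E\big[e^{i(P-\Pf)\cdot B_T}V_T\big],
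\end{equation}
where $V_0=1$, $\partial_tV_t=-(\dG(\tilde\omega)+\ph(u_t))V_t$ and $u_t=e^{ik\cdot x_t}v_\Lambda$. On the exponential vector $\epsilon(f)=e^{a^*(f)}\Omega$, this evolution is explicit:
\[
 V_T\,\epsilon(f)=\exp\Big(S_w-\int_0^T\langle u_t,e^{-t\tilde\omega}f\rangle\dd t\Big)\,\epsilon\Big(e^{-T\tilde\omega}f-\int_0^Te^{-(T-t)\tilde\omega}u_t\dd t\Big),
\]
with $S_w=\iint_{0<s<t<T}\langle u_t,e^{-(t-s)\tilde\omega}u_s\rangle\dd s\dd t$. The expectation of \eqref{eq:trotter} in $\epsilon(f)$ thus has modulus at most $C_f\,\mathbb E[e^{\operatorname{Re}S_w}]$, where $C_f=\exp(\|f\|^2+2\|f\|\|v/\tilde\omega\|)<\infty$.

Symmetrizing under $k\mapsto-k$ shows that $S_0$ is real and that
\begin{align*}
 \operatorname{Re}S_w-S_0&=\iint_{s<t}\int v_\Lambda^2e^{-(t-s)\omega}\big(\cosh((t-s)w)-1\big)\cos(k\cdot(x_t-x_s))\dd k\dd s\dd t\\
 &\le T\int v^2\Big(\frac{\omega}{\omega^2-w^2}-\frac1\omega\Big)\dd k=T\,I(w),
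\end{align*}
with $k$-integrals over $|k|\ge\sigma$. Now $\mathbb E[e^{S_0}]$ is the vacuum expectation of \eqref{eq:trotter} for $w=0$ and $P=0$. Letting $n\to\infty$, the Trotter formula gives
\[
 \langle\epsilon(f),e^{-T(H^\sigma(P)-\dG(w))}\epsilon(f)\rangle\le C_fe^{TI(w)}\langle\Omega,e^{-TH^\sigma(0)}\Omega\rangle\le C_fe^{-T(E^\sigma(0)-I(w))}
\]
for all $T>0$. So the spectral measure of every exponential vector is supported in $[E^\sigma(0)-I(w),\infty)$. These vectors are total, which proves the claim.
\end{proof}

For $w=0$ we recover $E^\sigma(P)\ge E^\sigma(0)$. By Proposition \ref{prop:ren}, this inequality also holds for $E$, as do the concavity and Lipschitz properties of Lemma \ref{lem:basic}.

We now pass to the frame moving with the speed of sound. Define
\[
 F^\sigma=\inf_{P}\big(E^\sigma(P)-P_1\big),\qquad K^\sigma(P)=H^\sigma(P)-P_1-F^\sigma,\qquad G^\sigma(p)=E^\sigma(p)-p-F^\sigma .
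\]
We will see in a moment that $F^\sigma$ is finite. Then $K^\sigma(P)\ge0$, $\inf_{p\ge0}G^\sigma(p)=0$, and
\begin{equation}\label{eq:infK}
 \inf\spec K^\sigma(P)=G^\sigma(|P|)+|P|-P_1 .
\end{equation}
Lemma \ref{lem:basic} gives $F^\sigma\le E^\sigma(1)-1\le E^\sigma(0)-\frac12$, and $F^\sigma\downarrow F^0$ as $\sigma\downarrow0$. With the relative velocity $W=P-\Pf-\sfe_1$, we have
\begin{equation}\label{eq:W}
 0\le K^\sigma(P-k)=K^\sigma(P)-k\cdot W+\tfrac12|k|^2\qquad\text{for all }k\in\R^3.
\end{equation}
In particular, $|\langle\psi,W\psi\rangle|^2\le2\langle\psi,K^\sigma(P)\psi\rangle$ for unit vectors $\psi$.

Fix $R_0\ge1$ such that $1+\sqrt R\le\xi R/2$ for all $R\ge R_0$.

\begin{cor}\label{cor:dia}
For $\sigma\ge0$ and $\Lambda<\infty$, $F^\sigma$ is finite, and
\begin{align}
 K^\sigma(P)&\ge\tfrac12|P-\sfe_1|^2-C\sfg^2&&\text{for }|P|\le1,\label{eq:parab}\\
 \pm\sqrt R\;\dG(k_1\chr_{|k|\ge R})&\le K^\sigma(P)+C\sfg^2&&\text{for }P\in\R^3,\ R\ge R_0.\label{eq:UV}
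\end{align}
If $\sigma>0$, then $G^\sigma$ has a zero in $[0,\infty)$, and every such zero is at least $1$.
\end{cor}
\begin{proof}
Completing the square and using Proposition \ref{prop:dia}, we find for $u\in\R$ and odd $w$ with $|uk_1+w|<\omega$
\begin{equation}\label{eq:boost}
\begin{aligned}
 H^\sigma(P)-uP_1-\dG(w)&=H^\sigma(P-u\sfe_1)-\dG(uk_1+w)-\tfrac12u^2\\
 &\ge E^\sigma(0)-\tfrac12u^2-I(uk_1+w).
\end{aligned}
\end{equation}
For $|u|\le1$ we have $\omega^2-u^2k_1^2\ge\xi^2|k|^4$, so $I(uk_1)\le\sfg^2\xi^{-2}\int\omega^{-2}\dd k\le C\sfg^2$. The choice $u=1$, $w=0$ shows $F^\sigma>-\infty$. The choice $P=u\sfe_1$, $w=0$ shows $E^\sigma(u)\ge E^\sigma(0)+\frac12u^2-C\sfg^2$, which gives \eqref{eq:parab}.

For \eqref{eq:UV}, take $u=1$ and $w=\pm\sqrt R\,k_1\chr_{|k|\ge R}$. Then $|k_1+w|\le\omega/2$ for $|k|\ge R$, and
\[
 I(k_1+w)\le I(k_1)+\tfrac43\sfg^2(1+\sqrt R)^2\int_{|k|\ge R}\frac{|k|^4}{\omega^4}\dd k\le C\sfg^2 .
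\]
Since $E^\sigma(0)-\frac12\ge F^\sigma$, this proves \eqref{eq:UV}.

If $\sigma>0$, then \eqref{eq:boost} also applies with $w=0$ and some $u>1$ for which $I(uk_1)<\infty$. Hence $G^\sigma(p)\to\infty$ as $p\to\infty$, and the infimum is attained. By Lemma \ref{lem:basic}, $G^\sigma$ is strictly decreasing on $[0,1]$.
\end{proof}

We will use the standard pull-through formula, cf.\ \cite{Fro,BFS}, in the following form. Let $\kappa\ge0$, $\lambda\in\R$, and suppose that $\phi=(H^\sigma(P)+\kappa N-\lambda)\psi\in\cD(N^{1/2})$. Then, for a.e.\ $k$ with $|k|\ge\sigma$,
\begin{equation}\label{eq:pull}
 \big(H^\sigma(P-k)+\kappa N+\omega(k)+\kappa-\lambda\big)a_k\psi=a_k\phi-v_\Lambda(k)\psi .
\end{equation}
It follows from the commutation relations by testing against compactly supported finite-particle vectors, which form a core. In the moving frame a phonon has energy $\nu(k)=\omega(k)-k_1$, which is positive for $k\ne0$. For $\kappa=0$ and $z\ge0$, the formula becomes
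\begin{equation}\label{eq:pullK}
 a_k\psi=\big(K^\sigma(P-k)+\nu(k)+z\big)^{-1}\big(a_k(K^\sigma(P)+z)\psi-v_\Lambda(k)\psi\big).
\end{equation}
The integrals we need are
\begin{equation}\label{eq:int}
 \int_{|k|<\rho}\frac{|k|v^2}{\nu^2}\dd k\le\frac{4\pi}{\xi^2}\sfg^2\rho,\qquad
 \int\frac{v^2}{(\nu+|k|^2)^2}\dd k\le C\sfg^2,\qquad
 \int_{|k|<\sigma}\frac{v^2}{\nu}\dd k\le C\sfg^2\sigma^{5/2},
\end{equation}
for $\rho>0$ and $\sigma\le1$. To verify them, put $r=|k|$ and note that $v^2=\sfg^2r^2/\omega\le\sfg^2r$. The angular integrals of $\nu^{-2}$, $(\nu+r^2)^{-2}$ and $\nu^{-1}$ are, respectively,
\[
 \frac{4\pi}{\xi^2r^4},\qquad\frac{4\pi}{(\omega+r^2)^2-r^2}\le\frac{2\pi}{\omega r^2},\qquad\frac{4\pi}r\log\frac{\omega+r}{\xi r^2}\le Cr^{-3/2}\quad(r\le1).
\]

\section{Absence of Ground States}\label{sec:absence}

This section proves the upper bound on the critical momentum.

\begin{thm}\label{thm:absence}
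There is $C_0$, depending only on $\xi$, such that the following holds with $\bar p=1+C_0\sfg^2$.
\begin{enumerate}[\upshape(i)]
\item For $\sigma>0$ and $\Lambda<\infty$, all zeros of $G^\sigma_\Lambda$ in $[0,\infty)$ lie in $[1,\bar p]$.
\item For $\Lambda<\infty$, $G^0_\Lambda$ vanishes on $[\bar p,\infty)$.
\item $H(P)$ has no ground state if $|P|>\bar p$.
\end{enumerate}
\end{thm}

An approximate ground state can carry any amount of momentum in very soft phonons. We need approximate ground states that do not. Let $D_\rho=\dG(|k|\chr_{|k|<\rho})$ and $M=8\pi/\xi^2$. We call a unit vector $\psi$ \emph{$\rho$-regular} if
\[
 \langle\psi,D_\rho\psi\rangle\le M\sfg^2\rho .
\]

\begin{lem}\label{lem:regular}
Let $p\ge0$, and assume one of the following.
\begin{enumerate}[\upshape(a)]
\item $\sigma>0$, $\Lambda<\infty$ and $G^\sigma_\Lambda(p)=0$.
\item $\sigma=0$, $H(p)$ has a ground state, and $G^0_\Lambda(p)=0$ for all large $\Lambda$.
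\end{enumerate}
Then there are cutoffs $\Lambda_n<\infty$, with $\Lambda_n=\Lambda$ in case \textup{(a)} and $\Lambda_n\to\infty$ in case \textup{(b)}, and unit vectors $\psi_n\in\cF_\sigma$ such that $\langle\psi_n,K^\sigma_{\Lambda_n}(p)\psi_n\rangle\to0$. For each $\rho>0$, $\psi_n$ is $\rho$-regular for all large $n$.
\end{lem}
\begin{proof}
Write $K_n=K^\sigma_{\Lambda_n}(p)$ and $z_n=1/n$. We construct unit vectors of the form
\[
 \psi_n=z_n(K_n+z_n)^{-1}\phi_n,\qquad\phi_n\in\cF_\tau,\qquad\sup_n\|(N+1)^{1/2}\phi_n\|<\infty,
\]
with $\tau>0$ independent of $n$.

In case (a), take $\tau=\sigma$ and any unit vector $\psi_n$ in the spectral subspace $\{K_n\le z_n\}$. Then $\phi_n$ lies in the same subspace and $\|\phi_n\|\le2$. This suffices, because $N$ is relatively bounded with respect to $K^\sigma_\Lambda(p)$.

In case (b), let $\Pi\ne0$ be the projection onto $\ker(H(p)-E(p))$. By density, there are $\tau>0$ and $\phi\in\cF_\tau\cap\cD(N)$ with $\|\Pi\phi\|=2$. Then $\|z_n(H(p)-E(p)+z_n)^{-1}\phi\|\ge2$. For large $\Lambda$ we have $K^0_\Lambda(p)=H_\Lambda(p)-E_\Lambda(p)$. By Proposition \ref{prop:ren}, we can thus choose $\Lambda_n\ge n$ with $\|z_n(K_n+z_n)^{-1}\phi\|\ge1$. Let $\phi_n$ be $\phi$ divided by this norm.

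In both cases $\langle\psi_n,K_n\psi_n\rangle\le z_n\|\phi_n\|\to0$, and \eqref{eq:pullK} gives
\[
 \|a_k\psi_n\|\le\frac{z_n\|a_k\phi_n\|}{\nu(k)}+\frac{v(k)}{\nu(k)} .
\]
The first term tends to zero in $L^2(\R^3)$, since $\nu$ is bounded away from zero on $\{|k|\ge\tau\}$. Regularity now follows from the first bound in \eqref{eq:int}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:absence}}]
In either case of Lemma \ref{lem:regular}, take the expectation in $\psi_n$ of
\[
 p=1+W_1+\dG(k_1\chr_{|k|<R_0})+\dG(k_1\chr_{|k|\ge R_0}).
\]
The expectation of $W_1$ tends to zero by \eqref{eq:W}. The next term is at most $M\sfg^2R_0$ for large $n$, and the last is at most $C\sfg^2+o(1)$ by \eqref{eq:UV}. Hence $p\le1+C_0\sfg^2$ for a suitable $C_0$. Case (a) and Corollary \ref{cor:dia} now give (i).

Let $p\ge\bar p$, and let $p_\sigma\in[1,\bar p]$ be a zero of $G^\sigma$. By Lemma \ref{lem:basic},
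\[
 E^0(p)-p\le E^0(p_\sigma)-p_\sigma\le F^\sigma\xrightarrow{\sigma\downarrow0}F^0,
\]
which is (ii). Finally, if $H(p)$ had a ground state for some $p>\bar p$, then case (b) would apply by (ii) and yield $p\le\bar p$. This proves (iii).
\end{proof}

\section{Existence of Ground States}\label{sec:existence}

We now prove the remaining parts of Theorem \ref{thm:main}.

\begin{thm}\label{thm:existence}
$H(P)$ has a ground state if $|P|\le1+C^{-1}\min\{\sfg^2,1\}$. The function $E(p)-p$ is constant on $[\Pc,\infty)$, and $\Pc\ge1+C^{-1}\sfg^2$.
\end{thm}

It is convenient to allow $\Lambda=\infty$, with $H_\infty=H$ and $E_\infty=E$.

\begin{lem}\label{lem:weaklimit}
Let $\Lambda_n=\Lambda$ if $\Lambda<\infty$, and $\Lambda_n=n$ if $\Lambda=\infty$. Let $\psi_n$ be unit vectors with $\langle\psi_n,h_n\psi_n\rangle\to0$, where $h_n=H_{\Lambda_n}(P)-E_{\Lambda_n}(P)$. Then every non-zero weak accumulation point of $(\psi_n)$ is a ground state of $H_\Lambda(P)$.
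\end{lem}
\begin{proof}
We have $\|\psi_n-(h_n+1)^{-1}\psi_n\|^2\le\langle\psi_n,h_n\psi_n\rangle\to0$. By Proposition \ref{prop:ren}, a weak accumulation point $\psi$ satisfies $(H_\Lambda(P)-E_\Lambda(P)+1)^{-1}\psi=\psi$.
\end{proof}

The following is a form of Landau's criterion. Once \eqref{eq:landau} is established, its proof follows the strategy of \cite[Section 3]{HL}.

\begin{prop}\label{prop:landau}
Let $\Lambda\le\infty$ and $p\ge0$. If both one-sided derivatives $\partial_\pm E_\Lambda(p)$ lie in $(-1,1)$, then $H_\Lambda(p)$ has a ground state. This holds in particular if $E_\Lambda(p)<E_\Lambda(0)+\frac12$.
\end{prop}
\begin{proof}
For $u=\partial_\pm E_\Lambda(p)$, concavity gives $E_\Lambda(0)\le E_\Lambda(p-u)\le E_\Lambda(p)-\frac12u^2$. So the second statement follows from the first.

Let $P=p\sfe_1$, take $\Lambda_n$ as in Lemma \ref{lem:weaklimit}, and set
\[
 \hat H_n(P')=H_{\Lambda_n}(P')+\kappa_nN-E_{\Lambda_n}(0)\ge0,\qquad\hat E_n(P')=\inf\spec\hat H_n(P').
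\]
By Dini's theorem we can choose $\kappa_n>0$ so small that the term $\kappa_nN$ raises the infimum of the spectrum by at most $1/n$ for $|P'|\le n$. The functions $\hat E_n(P')-\frac12|P'|^2$ are radial and concave. Hence the pointwise convergence $\hat E_n\to E_\Lambda-E_\Lambda(0)$ is locally uniform. We claim that, for some $\theta<1$ and all large $n$,
\begin{equation}\label{eq:landau}
 \hat E_n(P-k)-\hat E_n(P)\ge-\theta|k|\qquad\text{for all }k\in\R^3 .
\end{equation}

The slopes of a concave function on $[p-r,p+r]$ lie between its difference quotients over $[p-2r,p-r]$ and $[p+r,p+2r]$. By hypothesis, there are thus $r>0$ and $\theta_0<1$ such that $\hat E_n$, for large $n$, and $E_\Lambda$ are $\theta_0$-Lipschitz on $[p-r,p+r]$. This proves \eqref{eq:landau} for $|k|\le r$. As $E_\Lambda$ is $1$-Lipschitz everywhere, it also gives $E_\Lambda(P-k)-E_\Lambda(P)\ge-|k|+(1-\theta_0)r$ for $|k|\ge r$. Uniform convergence then yields \eqref{eq:landau} for $r\le|k|\le p^2+2$. For larger $|k|$, use $\hat E_n(P-k)\ge0$ and $\hat E_n(P)\le\frac12p^2+1\le\frac12|k|$.

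The HVZ theorem for the massive model (\cite[Theorem 1.2]{Mol}, see also \cite[Proposition 3.3]{HL}) states that
\[
 \inf\spec_{\rm ess}\hat H_n(P)=\inf_{m\ge1}\ \inf_{\ell_1,\dots,\ell_m\in\R^3}\Big[\hat E_n\Big(P-\sum_i\ell_i\Big)+\sum_i\omega(\ell_i)+m\kappa_n\Big].
\]
By \eqref{eq:landau}, this is at least $\hat E_n(P)+\kappa_n$. So $\hat H_n(P)$ has a normalized ground state $\psi_n$ for large $n$. These vectors satisfy the hypothesis of Lemma \ref{lem:weaklimit}, and it remains to show that they form a pre-compact set.

By \eqref{eq:pull} and \eqref{eq:landau}, $a_k\psi_n=-v_{\Lambda_n}(k)A_n(k)^{-1}\psi_n$, where
\[
 A_n(k)=\hat H_n(P-k)-\hat E_n(P)+\omega(k)+\kappa_n\ge(1-\theta)\omega(k).
\]
Thus $\|a_k\psi_n\|$ is dominated by $(1-\theta)^{-1}v/\omega\in L^2(\R^3)$. For a unit vector $\sfe\in\R^3$, the inequality $\hat H_n(P-k-\sfe)\ge0$ gives $\sfe\cdot(P-k-\Pf)\le A_n(k)+\frac12p^2+2$. Since
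\[
 A_n(k+\ell)-A_n(k)=-\ell\cdot(P-k-\Pf)+\tfrac12|\ell|^2+\omega(k+\ell)-\omega(k),
\]
we obtain $\pm(A_n(k+\ell)-A_n(k))\le C'|\ell|A_n(k)$ for $|\ell|\le1$. Here $C'$ is uniform in $n$, and in $k$ on compact subsets of $\R^3\setminus\{0\}$. The maps $k\mapsto A_n(k)^{-1}$ are therefore norm-equicontinuous on such sets. Together with the square-integrable majorant, this implies
\[
 \lim_{R\to\infty}\sup_n\int_{|k|>R}\|a_k\psi_n\|^2\dd k=0,\qquad\lim_{\ell\to0}\sup_n\int\|(a_{k+\ell}-a_k)\psi_n\|^2\dd k=0 .
\]
By the Kolmogorov--Riesz theorem and permutation symmetry, the $m$-particle components of the $\psi_n$ are pre-compact for each $m$. As $\|N^{1/2}\psi_n\|$ is bounded, $(\psi_n)$ is pre-compact in $\cF$.
\end{proof}

To apply the criterion we need upper bounds on the energy. The first one below is useful for small $\sfg$, the second for large $\sfg$.

\begin{lem}\label{lem:trial}
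For all $\Lambda<\infty$,
\[
 E_\Lambda(1)\le E_\Lambda(0)+\frac12-\frac{\sfg^2}{C(1+\sfg^2)}\qquad\text{and}\qquad F^0_\Lambda\le E_\Lambda(0)+\frac34-\frac{\sfg^2}C .
\]
\end{lem}
\begin{proof}
By Proposition \ref{prop:landau}, $H_\Lambda(0)$ has a normalized ground state $\psi$. Since $\langle\psi,H_\Lambda(P)\psi\rangle\ge E_\Lambda(0)$ for all $P$, we have $\langle\psi,\Pf\psi\rangle=0$. The pull-through formula reads $a_k\psi=-v_\Lambda(k)(H_\Lambda(-k)-E_\Lambda(0)+\omega(k))^{-1}\psi$. It gives $\|N^{1/2}\psi\|\le\|v/\omega\|\le C\sfg$ and, by Jensen's inequality,
\begin{equation}\label{eq:jensen}
 -\langle\psi,a_k\psi\rangle\ge\frac{v_\Lambda(k)}{\omega(k)+\frac12|k|^2}.
\end{equation}
For $t>0$, let $f(k)=-tk_1\chr_{|k|<1}$ and $X=\ph(kf)$. Let $U_\pm$ be the Weyl operators with $U_\pm^*a_kU_\pm=a_k\pm f(k)$. They preserve the form domain, and $U_\pm^*\Pf U_\pm=\Pf\pm X$ because $f^2$ is even.

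Use $U_\pm\psi$ as a trial state for $H_\Lambda(\pm\sfe_1)$ and average over the sign. The terms that are odd in the sign cancel, leaving
\[
 E_\Lambda(1)\le E_\Lambda(0)+\tfrac12-\langle\psi,X_1\psi\rangle+\tfrac12\|X\psi\|^2+\langle f,\omega f\rangle .
\]
By \eqref{eq:jensen}, $\langle\psi,X_1\psi\rangle\ge t\sfg/C$. The last two terms are at most $Ct^2(1+\sfg^2)$. Optimizing over $t$ proves the first bound.

For the second bound we work on $L^2(\R^3_x;\cF)$, with
\[
 \mathbb H=-\tfrac12\Delta_x+\dG(\omega)+\ph(e^{-ik\cdot x}v_\Lambda),\qquad\mathbb P=-i\nabla_x+\Pf .
\]
Conjugation with $e^{i\Pf\cdot x}$, followed by the Fourier transform in $x$, turns these operators into the direct integrals of $H_\Lambda(P)$ and $P$. Hence $\mathbb H\mp\mathbb P_1\ge F^0_\Lambda$. The unit vector $\Psi(x)=\pi^{-3/4}e^{-|x|^2/2}e^{-i\Pf\cdot x}\psi$ satisfies
\[
 \langle\Psi,\mathbb H\Psi\rangle=E_\Lambda(0)+\tfrac34,\qquad\langle\Psi,a_k\Psi\rangle=e^{-|k|^2/4}\langle\psi,a_k\psi\rangle .
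\]
Use $U_\pm\Psi$ as a trial state for $\mathbb H\mp\mathbb P_1$ and average again. This gives
\[
 F_\Lambda^0\le\langle\Psi,\mathbb H\Psi\rangle+\langle f,\omega f\rangle-\langle\Psi,X_1\Psi\rangle\le E_\Lambda(0)+\tfrac34+Ct^2-t\sfg/C,
\]
and we optimize over $t$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:existence}}]
The first bound of Lemma \ref{lem:trial} passes to $\Lambda=\infty$. By Lemma \ref{lem:basic}, it implies $E(p)<E(0)+\frac12$ for $0\le p<1+\sfg^2/(C(1+\sfg^2))$. Proposition \ref{prop:landau} then proves the first statement.

For $p>\Pc$ there is no ground state, so $E'(p)\in\{-1,1\}$ wherever the derivative exists. Suppose that $E'(p_0)=-1$ for some $p_0>\Pc$. Since $E'(p)-p$ is non-increasing, we get $E'<1$, and thus $E'=-1$, a.e.\ on $(p_0,p_0+2)$. Iterating this contradicts $E\ge E(0)$. Hence $E'=1$ a.e.\ on $(\Pc,\infty)$, which is the second statement.

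Proposition \ref{prop:landau} and continuity also give $E(\Pc)\ge E(0)+\frac12$. By Theorem \ref{thm:absence}, $\Pc\le\bar p$ and $F_\Lambda^0=E_\Lambda(\bar p)-\bar p$. Therefore
\[
 \tfrac12-\Pc\le E(\Pc)-\Pc-E(0)=E(\bar p)-\bar p-E(0)=\lim_{\Lambda\to\infty}\big(F^0_\Lambda-E_\Lambda(0)\big)\le\tfrac34-\sfg^2/C .
\]
This proves $\Pc\ge1+\sfg^2/(2C)$ when $\sfg^2\ge\frac52C$. For smaller $\sfg$, the lower bound follows from the first statement.
\end{proof}

\section{Uniqueness of the Transition at Weak Coupling}\label{sec:weak}

In this section we prove Theorem \ref{thm:weak}. We assume throughout that $\sfg$ is sufficiently small, depending only on $\xi$. In particular, $\bar p\le\frac54$. The cutoff $\Lambda<\infty$ is fixed until the final proof, and no constant depends on it.

We will follow the minimum of $G^\sigma$ as $\sigma\downarrow0$. The first lemma bounds the effect of the phonons below the cutoff.

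\begin{lem}\label{lem:compare}
Let $0<\sigma\le1$ and $p\ge0$. Set $Q=\dG(k\chr_{|k|<\sigma})$ and $\hat q=|p\sfe_1-Q|$. Then
\[
 H^0(p)-p-F^\sigma\ge G^\sigma(\hat q)+(\hat q-p)_+-\sigma^{5/2}.
\]
\end{lem}
\begin{proof}
On $\cF_\sigma\otimes\cF_{<\sigma}$, the left side equals $K^\sigma(p\sfe_1-Q)+\dG(\nu\chr_{|k|<\sigma})+\ph(v\chr_{|k|<\sigma})$. Completing the square and using \eqref{eq:int}, we have for small $\sfg$
\[
 \tfrac12\dG(\nu\chr_{|k|<\sigma})+\ph(v\chr_{|k|<\sigma})\ge-2\int_{|k|<\sigma}\frac{v^2}\nu\dd k\ge-\sigma^{5/2}.
\]
The other half of $\dG(\nu\chr_{|k|<\sigma})$ is at least $\frac12(|Q|-Q_1)$. By \eqref{eq:infK}, $K^\sigma(p\sfe_1-Q)\ge G^\sigma(\hat q)+\frac12(\hat q-p+Q_1)$, since the last bracket is non-negative. Finally, $\frac12(\hat q-p+|Q|)\ge(\hat q-p)_+$ because $|Q|\ge|\hat q-p|$.
\end{proof}

Next we show that quadratic growth of $G^\sigma$ to the left of a zero produces a spectral gap. The gap makes $G^\sigma$ nearly quadratic on scales below $\sigma$.

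\begin{lem}\label{lem:gap}
There is $C_1\ge1$, depending only on $\xi$, with the following property. Let $0<\sigma\le1$, let $p\ge1$ be a zero of $G^\sigma$, and assume $G^\sigma(q)\ge\frac14(p-q)^2$ for $0\le q\le p-\sigma/2$. Then $K^\sigma(p)$ has a normalized ground state $\psi$ with $\|N^{1/2}\psi\|\le\frac12$, and there is $\alpha\in\R$ such that
\[
 G^\sigma(p+s)\le\tfrac12s^2,\qquad|G^\sigma(p+s)-\alpha s^2|\le C_1|s|^3/\sigma\qquad\text{for all }s\in\R .
\]
\end{lem}
\begin{proof}
Write $K=K^\sigma(p)$. For $|k|\ge\sigma$, let $q=|p\sfe_1-k|$ and
\[
 \Delta(k)=\inf\spec K^\sigma(p\sfe_1-k)+\nu(k)=G^\sigma(q)+q-p+\omega(k).
\]
If $q\le p-|k|/2$, then $\Delta(k)\ge G^\sigma(q)\ge|k|^2/16$. Otherwise $\Delta(k)\ge\omega(k)/2\ge\xi|k|^2/2$. Thus $\Delta\ge\max\{\nu,b|k|^2\}$ with $b=\min\{\frac1{16},\frac\xi2\}$, and \eqref{eq:int} gives $\|v/\Delta\|\le C\sfg$.

Let $\Gamma=b\sigma^2/2$, and let $\Pi\ne0$ be the spectral projection of $K$ for $[0,\Gamma]$. The operator $N^{1/2}\Pi$ is bounded because $\sigma>0$. For $\phi\in\operatorname{ran}\Pi$, \eqref{eq:pullK} with $z=0$ yields
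\[
 \|N^{1/2}\phi\|\le\frac{\|N^{1/2}K\phi\|}{2\Gamma}+C\sfg\|\phi\|\le\big(\tfrac12\|N^{1/2}\Pi\|+C\sfg\big)\|\phi\| .
\]
Hence $\|N^{1/2}\Pi\|\le2C\sfg\le\frac12$. No non-zero vector in $\operatorname{ran}\Pi$ can then be orthogonal to $\Omega$, so $\Pi$ has rank one. Its range is spanned by a unit vector $\psi$ with $K\psi=0$, and $K\ge\Gamma$ on $\psi^\perp$.

By \eqref{eq:W}, $\langle\psi,W\psi\rangle=0$ and $\pm W_1\le K/t+t/2$ for all $t>0$. Taking $t=\sqrt{2\Gamma}$ gives $\pm W_1\le\sqrt{2/\Gamma}\,K$ on $\psi^\perp$. Further,
\[
 G^\sigma(p+s)=\tfrac12s^2-\beta,\qquad\text{where }\beta=-\inf\spec(K+sW_1)\in[0,\tfrac12s^2].
\]
Put $\eps=|s|\sqrt{2/\Gamma}$, and assume first that $\eps\le\frac12$. Let $B$ be the form restriction of $K+sW_1+\beta$ to $\psi^\perp$. Since $\beta\le\eps^2\Gamma/4$, we have $(1-\eps)K\le B\le(1+2\eps)K$ on $\psi^\perp$. The spectrum of $K+sW_1+\beta$ starts at zero, while $B\ge\Gamma/2$. So the Schur complement vanishes, that is,
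\[
 \beta=s^2\langle W_1\psi,B^{-1}W_1\psi\rangle .
\]
With $\mu=\langle W_1\psi,(K|_{\psi^\perp})^{-1}W_1\psi\rangle$, this gives $(1-\eps)\beta\le\mu s^2\le(1+2\eps)\beta$. Consequently $|\beta-\mu s^2|\le\eps s^2$, and letting $s\to0$ shows $0\le\mu\le\frac12$. The bound $|\beta-\mu s^2|\le\eps s^2$ then holds trivially for $\eps>\frac12$ as well. Take $\alpha=\frac12-\mu$ and $C_1=2/\sqrt b$.
\end{proof}

This lets us remove small additive errors from a quadratic lower bound. Put $C_2=18+2C_1$ and $\eta=1/(12C_1)$.

\begin{cor}\label{cor:upgrade}
Let $\sigma>0$ and $a\le\frac25$ satisfy $a':=a-C_2\sigma^{1/8}\ge\frac13$. Let $p\ge1$ be a zero of $G^\sigma$. Suppose that, for some $p'\ge p-10\sigma^{5/4}$,
\[
 G^\sigma(q)\ge a(p'-q)_+^2-10\sigma^{5/2}\qquad\text{for all }q\ge0 .
\]
Then $G^\sigma(q)\ge a'(p-q)_+^2$ for all $q\ge0$, and $G^\sigma(p+s)\ge\frac14s^2$ for $|s|\le\eta\sigma$.
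\end{cor}
\begin{proof}
The assumptions imply $\sigma\le1$ and $t_0:=\sigma^{9/8}\le\sigma/2$. For $t_0\le t\le p$,
\[
 G^\sigma(p-t)\ge at^2-8\sigma^{5/4}t-10\sigma^{5/2}\ge(a-18\sigma^{1/8})t^2 .
\]
So Lemma \ref{lem:gap} applies, and evaluating at $t=t_0$ shows $\alpha\ge a-(18+C_1)\sigma^{1/8}$. For $0\le t\le t_0$, we conclude $G^\sigma(p-t)\ge(\alpha-C_1\sigma^{1/8})t^2\ge a't^2$. For $|s|\le\eta\sigma$, we get $G^\sigma(p+s)\ge(\frac13-\frac1{12})s^2$.
\end{proof}

We now set up the induction. Let $\sigma_j=2^{-j}\sigma_0$ and $a_j=\frac25-C_2\sum_{i=0}^j\sigma_i^{1/8}$. Fix $\sigma_0>0$, depending only on $\xi$, such that $a_j\ge\frac13$ for all $j$ and $64\sigma_0^{1/4}\le\eta$. For each $j\ge0$, choose a zero $p_j\in[1,\bar p]$ of $G^{\sigma_j}$.

Let $Z_j$ be the set of those $p\in[0,\bar p]$ for which there is a unit vector $\psi\in\cF$ that is $\sigma_i$-regular for all $i\le j$ and satisfies
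\begin{equation}\label{eq:Z}
 \langle\psi,H^0(p)\psi\rangle\le p+F^{\sigma_j}+\sigma_j^{5/2}.
\end{equation}
These are the momenta at which a ground state is still possible at scale $\sigma_j$. Note that $Z_{j+1}\subset Z_j$.

\begin{prop}\label{prop:induction}
For small $\sfg$, the following statements hold for all $j\ge0$.
\begin{enumerate}
\item[$(\mathrm A_j)$] $G^{\sigma_j}(q)\ge a_j(p_j-q)_+^2$ for $q\ge0$, and $G^{\sigma_j}(p_j+s)\ge\frac14s^2$ for $|s|\le\eta\sigma_j$.
\item[$(\mathrm B_j)$] Every $p\in Z_j$ satisfies $p\le p_j+\eta\sigma_j/2$.
\item[$(\mathrm C_j)$] $|p_{j+1}-p_j|\le4\sigma_j^{5/4}$.
\end{enumerate}
\end{prop}
\begin{proof}
For small $\sfg$, \eqref{eq:parab} and $p_0\le1+C_0\sfg^2$ allow us to apply Corollary \ref{cor:upgrade} with $\sigma=\sigma_0$, $p'=1$ and $a=\frac25$. This gives $(\mathrm A_0)$. Statement $(\mathrm B_0)$ holds once $C_0\sfg^2\le\eta\sigma_0/2$. We also require $2M\sfg^2\le\eta/8$. Assume now $(\mathrm A_j)$ and $(\mathrm B_j)$.

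Let $p\in Z_j$, with associated vector $\psi$, and suppose $s=p-p_j>0$. Put $\delta=\eta\sigma_j/8$, and let $\chi$ be the spectral projection of $D_{\sigma_j}$ for $[0,\delta]$. Regularity and Markov's inequality give $\|\chi\psi\|^2\ge\frac12$. The projection $\chi$ commutes with the operators $Q$ and $\hat q$ of Lemma \ref{lem:compare} for $\sigma=\sigma_j$. On its range, $|\hat q-p|\le|Q|\le\delta$, and hence $(s-\delta)_+\le|\hat q-p_j|\le\eta\sigma_j$ by $(\mathrm B_j)$. Thus \eqref{eq:Z}, Lemma \ref{lem:compare} and $(\mathrm A_j)$ give
\begin{equation}\label{eq:locate}
 2\sigma_j^{5/2}\ge\langle\psi,G^{\sigma_j}(\hat q)\psi\rangle\ge\tfrac18(s-\delta)_+^2,\qquad\text{so}\qquad p\le p_j+\delta+4\sigma_j^{5/4}.
\end{equation}
If in addition $\psi\in\cF_{\sigma_{j+1}}$, then $Q\chi\psi=0$, because $\delta<\sigma_{j+1}$. In that case \eqref{eq:locate} holds with $\delta$ replaced by zero. By Lemma \ref{lem:regular}(a) and $F^{\sigma_{j+1}}\le F^{\sigma_j}$, the point $p_{j+1}$ belongs to $Z_j$ with such a vector. Hence $p_{j+1}\le p_j+4\sigma_j^{5/4}$.

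The function $q\mapsto a_j(p_j-q)_+^2$ is non-increasing and $1$-Lipschitz on $[0,\infty)$, since $2a_jp_j\le1$. Lemma \ref{lem:compare} and $(\mathrm A_j)$ therefore imply, for all $p\ge0$,
\begin{align*}
 G^{\sigma_{j+1}}(p)\ge E^0(p)-p-F^{\sigma_j}&\ge\inf_{q\ge0}\big[a_j(p_j-q)_+^2+(q-p)_+\big]-\sigma_j^{5/2}\\
 &=a_j(p_j-p)_+^2-\sigma_j^{5/2}.
\end{align*}
Setting $p=p_{j+1}$ gives $p_j-p_{j+1}\le\sqrt3\,\sigma_j^{5/4}$, which completes the proof of $(\mathrm C_j)$.

As $4\cdot2^{5/4}<10$ and $2^{5/2}<10$, Corollary \ref{cor:upgrade} now applies with $\sigma=\sigma_{j+1}$, $p'=p_j$ and $a=a_j$. It gives $(\mathrm A_{j+1})$. Finally, for $p\in Z_{j+1}\subset Z_j$, \eqref{eq:locate} and $(\mathrm C_j)$ yield
\[
 p-p_{j+1}\le\delta+8\sigma_j^{5/4}\le\eta\sigma_j/4,
\]
which is $(\mathrm B_{j+1})$.
\end{proof}

It remains to remove both cutoffs.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:weak}}]
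We restore the index $\Lambda$. By $(\mathrm C_j)$, the limit $p^*_\Lambda=\lim_jp_{j,\Lambda}\in[1,\bar p]$ exists, and $|p^*_\Lambda-p_{j,\Lambda}|\le C\sigma_j^{5/4}$. By $(\mathrm A_j)$, Lemma \ref{lem:gap} applies at every $p_{j,\Lambda}$. Denote the ground state it provides by $\psi_{j,\Lambda}$. Letting $j\to\infty$ in $(\mathrm A_j)$ and in the upper bound of that lemma, we obtain
\begin{equation}\label{eq:twosided}
 \tfrac13(p^*_\Lambda-q)_+^2\le G_\Lambda^0(q)\le\tfrac12(p^*_\Lambda-q)_+^2\qquad\text{for }q\ge0 .
\end{equation}
For $q>p^*_\Lambda$ we used here that $G^0_\Lambda$ is non-increasing, by Lemma \ref{lem:basic}.

By Theorem \ref{thm:absence}(ii) and Proposition \ref{prop:ren}, $G^0_\Lambda(q)$ converges to $G(q)=E(q)-q-E(\bar p)+\bar p$ as $\Lambda\to\infty$. So \eqref{eq:twosided} holds for $G$, with $p^*_\Lambda$ replaced by any of its accumulation points $p^*$. This identifies $p^*$ as the smallest zero of $G$ in $[0,\infty)$, and hence $p^*_\Lambda\to p^*$.

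\emph{Momenta below $p^*$.} Let $p^*/2\le p<p^*$, $s=p^*-p$ and $u=\partial_\pm G(p)=\partial_\pm E(p)-1$. Concavity of $G(q)-\frac12q^2$ and \eqref{eq:twosided} give
\[
 \tfrac43s^2\le G(p-s)\le s^2-su,\qquad0=G(p+s)\le s^2+su .
\]
Thus $s/3\le1-\partial_\pm E(p)\le s<1$, and $H(p)$ has a ground state by Proposition \ref{prop:landau}. For $0\le p<p^*/2$, it has one by Theorem \ref{thm:existence}.

\emph{The momentum $p^*$.} Let $\psi_n=\psi_{n,n}$, so that $j=\Lambda=n$, and note that $p_{n,n}\to p^*$. By \eqref{eq:W} and Lemma \ref{lem:compare}, respectively,
\[
 \langle\psi_n,H_n(p^*)\psi_n\rangle=p^*+F_n^{\sigma_n}+\tfrac12(p^*-p_{n,n})^2,\qquad E_n(p^*)\ge p^*+F_n^{\sigma_n}-\sigma_n^{5/2}.
\]
Hence Lemma \ref{lem:weaklimit} applies. As $|\langle\Omega,\psi_n\rangle|^2\ge1-\|N^{1/2}\psi_n\|^2\ge\frac34$, every weak accumulation point is non-zero. So $H(p^*)$ has a ground state.

\emph{Momenta above $p^*$.} Suppose that $H(p)$ has a ground state for some $p>p^*$. Then $p\le\bar p$ by Theorem \ref{thm:absence}, and $G_\Lambda^0(p)=0$ for large $\Lambda$ by \eqref{eq:twosided}. Fix $j$. By Lemma \ref{lem:regular}(b) and $F^0\le F^{\sigma_j}$, the point $p$ belongs to $Z_j$ along a sequence of cutoffs $\Lambda\to\infty$. For these cutoffs, $(\mathrm B_j)$ gives $p\le p^*_\Lambda+C\sigma_j$. Letting $\Lambda\to\infty$ and then $j\to\infty$ yields $p\le p^*$, a contradiction.

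We have shown that $p^*=\Pc$, and we have proved (i) and (ii).

\emph{Proof of (iii).} Let $P=p_{j,\Lambda}\sfe_1$, $K=K_\Lambda^{\sigma_j}(P)$ and $\psi=\psi_{j,\Lambda}$. Take $\ell=P-P'$ with $P'\in\{0,\sfe_2,\sfe_3\}$. By \eqref{eq:W}, \eqref{eq:parab} and $|P-\sfe_1|\le C_0\sfg^2$, there is $C_3$, depending only on $\xi$, such that
\[
 0\le Y:=K-\ell\cdot W+C_3\sfg^2\le C(K+1).
\]
Since $\langle\psi,Y\psi\rangle=C_3\sfg^2$, the Cauchy--Schwarz inequality for $Y$ gives $\|(K+1)^{-1/2}Y\psi\|\le C\sfg$. Taking linear combinations of the three choices of $\ell$, we find $\|(K+1)^{-1/2}W\psi\|\le C\sfg$.

Let $\tilde\nu(k)=\nu(k)+\frac12|k|^2$. By \eqref{eq:pullK}, we have $a_k\psi=-v_\Lambda(k)A_k^{-1}\psi$ for $|k|\ge\sigma_j$, where $A_k=K-k\cdot W+\tilde\nu(k)$. Using \eqref{eq:W} for $k$ and for $2k$ gives $A_k\ge\nu(k)$ and $A_k\ge\frac12(K-|k|^2)$. Hence $K+1\le C_kA_k$, where $C_k$ denotes constants depending only on $k\ne0$ and $\xi$. It follows that
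\[
 \|\tilde\nu(k)A_k^{-1}\psi-\psi\|=\|A_k^{-1}\,k\cdot W\psi\|\le C_k\sfg .
\]
Finally, $\langle\psi,W_1\psi\rangle=0$ means that $p_{j,\Lambda}-1=\langle\psi,\dG(k_1)\psi\rangle$. With \eqref{eq:UV}, we obtain for $R_0\le R<\Lambda$
\[
 \bigg|\frac{p_{j,\Lambda}-1}{\sfg^2}-\int_{\sigma_j\le|k|<R}\frac{k_1|k|^2}{\omega\tilde\nu^2}\dd k\bigg|\le\frac C{\sqrt R}+\int_{|k|<R}\frac{|k|^3}{\omega}\min\{\nu^{-2},C_k\sfg\}\dd k .
\]
Let $j\to\infty$ and $\Lambda\to\infty$, then $\sfg\to0$, and lastly $R\to\infty$. The integral on the right vanishes as $\sfg\to0$, by \eqref{eq:int} and dominated convergence. Symmetrizing under $k\mapsto-k$ shows that the integral on the left converges to $\gamma$.
\end{proof}

\end{document}
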